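\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Gelf}{Max}
\DeclareMathOperator{\qMax}{\mathit{q}-Max}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\qLoc}{\mathsf{qLoc}}
\newcommand{\Cstar}{\mathsf{C^*Alg}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}
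\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Extending Gelfand duality]{Extending Gelfand duality\\ to noncommutative $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand spectrum is known to have no nondegenerate extension to noncommutative $C^*$-algebras with values in sets, spaces, locales, or toposes. We construct a category in which it extends to a duality. The objects, called quantum locales, are lattices of open sets with an orthogonality relation and an action of the operators on Hilbert space, subject to three axioms. Hausdorff spaces form a full subcategory. The main result is that unital $C^*$-algebras are dual to the compact quantum locales with enough clopens, and that this duality restricts to Gelfand's. We also characterize, by compactness and separation axioms, the stabilized noncommutative topologies in the sense of Akemann, Giles, and Kummer that come from $C^*$-algebras.
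\end{abstract}

\maketitle

\section{Introduction}
\label{introduction section}

The Gelfand spectrum $\Gelf$ identifies commutative unital $C^*$-algebras with compact Hausdorff spaces, and a general $C^*$-algebra is habitually regarded as the algebra of functions on a ``noncommutative space.'' Reyes~\cite{Reyes} showed that such a space cannot have an underlying set: every set-valued functor that extends $\Gelf$ is empty on $\M_n(\Complex)$ for $n \geq 3$. Van den Berg and Heunen~\cite{BergHeunen} proved the same for functors to locales, toposes, and quantales. Taking von Neumann algebras as the ``noncommutative sets'' meets another obstruction, found by Heunen and Reyes~\cite{Discretization}. These results leave the problem, raised in~\cite[\S1]{Reyes} and surveyed in~\cite[\S4]{Tour}, of finding a category that contains the classical spaces and in which the spectrum does extend. This paper solves that problem for $C^*$-algebras.

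\medskip

One can always reverse arrows formally, so we first say what a solution should achieve.
\begin{description}
\item[Property I] \emph{The category is defined in terms of open sets, with no reference to an algebra of functions, and it contains the Hausdorff spaces as a full subcategory.}
\item[Property II] \emph{The Gelfand spectrum extends to a fully faithful contravariant functor from all unital $C^*$-algebras to this category.}
\item[Property III] \emph{The spectra are singled out by a compactness axiom and a separation axiom.}
\end{description}

Our category comes from the following observation. An open subset of a space $S$ is a lower semicontinuous family, indexed by $S$, of subspaces of $\Complex$. Replacing $\Complex$ by a Hilbert space $H$ gives a lattice $\Op(H)$ of ``$H$-valued open sets.'' These lattices carry an orthogonality relation, and bounded operators act on them. A \emph{quantum locale} is an abstract system of such lattices satisfying three axioms (Definition~\ref{quantum locale definition}). We write $\qLoc$ for the resulting category.

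An open is \emph{clopen} if it has an orthogonal complement. A quantum locale is \emph{compact} if every cover in $\Op(\Complex)$ has a finite subcover, and it \emph{has enough clopens} if every open is a join of images of clopens under operators. The latter condition does not force disconnectedness. For instance, $s \mapsto L^2[0,s]$ is a clopen of the unit interval with values in $L^2[0,1]$.

\begin{theorem}
\label{main theorem}
There are a functor $Q \colon \Top \to \qLoc$ and a contravariant functor $\qMax \colon \Cstar \to \qLoc$ with the following properties.
\begin{enumerate}
\item The functor $Q$ is faithful on $T_0$ spaces and fully faithful on Hausdorff spaces.
\item On commutative $C^*$-algebras, $\qMax$ is isomorphic to $Q \circ \Gelf$.
\item The functor $\qMax$ is a contravariant equivalence between the category of unital $C^*$-algebras and the category of compact quantum locales with enough clopens.
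\end{enumerate}
\end{theorem}

The main content of the theorem is the description of the image. Hilbert spaces enter the axioms only as a fixed system of scalars. The addition, multiplication, involution, and norm of the algebra must all be produced from the lattices, and its completeness and $C^*$-identity must be proved.

\medskip

There is a parallel result for point-set topology. Akemann~\cite{Akemann1, Akemann2} and Giles and Kummer~\cite{GilesKummer} regarded a von Neumann algebra as a noncommutative set, its projections as subsets, and the supports of the right ideals of a $C^*$-subalgebra as the open subsets. They recovered the $C^*$-algebra from these data. We know of no intrinsic description of the families of projections that arise in this way, and we give one after stabilization. A \emph{quantum topology} on a von Neumann algebra $M$ specifies open projections in $B(H) \vn M$, subject to analogues of the axioms for a topology. It is \emph{separated} if every open projection is a join of closed ones and orthogonal closed projections have orthogonal open neighborhoods (Definition~\ref{topology definition}).

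\begin{theorem}
\label{main topology theorem}
The compact separated quantum topologies on a von Neumann algebra $M$ are in bijection with the unital $C^*$-subalgebras $A \subseteq M$ whose pure states all extend to normal states of $M$. Under this bijection, a self-adjoint element of $M$ lies in $A$ if and only if its spectral projections for open subsets of $\R$ are open.
\end{theorem}

Every unital $C^*$-algebra occurs here, for instance with $M$ the weak closure of its reduced atomic representation.

\medskip

\textbf{Outline of the proof.}
Theorem~\ref{main theorem} is proved in three steps: (1)~attach a $C^*$-algebra $C(X)$ to every quantum locale $X$; (2)~show that $C$ and $\qMax$ are adjoint; (3)~show that $X \to \qMax(C(X))$ is an isomorphism when $X$ is compact and has enough clopens. After the definitions in Section~\ref{locale section}, step~(1) occupies Section~\ref{algebra section}. There each clopen is made to act on the lattices as a projection. These projections and the scalar operators generate a linear category, whose unit ball is defined to consist of the corners of symmetries. Countable joins of clopens then force this category to be a $C^*$-category. Steps~(2) and~(3) are carried out in Section~\ref{proof section}, which also identifies the discrete quantum locales. Section~\ref{topology section} deduces Theorem~\ref{main topology theorem} from a Urysohn lemma.

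\medskip

\textbf{Earlier work and scope.}
The closest predecessors are the theory of Akemann, Giles, and Kummer and its point-free descendants, notably Mulvey's quantales~\cite{Mulvey} and Rosick\'y's quantum frames~\cite{Rosicky}, which are different structures from ours. Mulvey's spectrum is a faithful complete invariant, but it does not give an equivalence of categories~\cite{KPRR}. Heunen and Reyes~\cite{Active} embedded the $AW^*$-algebras fully into a category of lattices with group actions. Flori and Fritz~\cite{FloriFritz} proposed a related category for all $C^*$-algebras and left its relation to $\Cstar$ as a conjecture. Dualities with a known image do exist for state spaces, by work of Alfsen and Shultz~\cite{AlfsenShultz} and of Kennedy and Shamovich~\cite{KennedyShamovich}. There the convex structure is part of the data, and a commutative algebra corresponds to its probability measures.

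We borrow several ideas. The use of Sasaki projections as operators is due to Foulis~\cite{Foulis}, and the recovery of an operator from its graph goes back to von Neumann~\cite{vonNeumann}. Testing a map $w$ through $w \oplus 1$ imitates the theory of operator space multipliers~\cite{BEZ}. That orthomodularity and infinite sums can force completeness is familiar from Amemiya and Araki~\cite{AmemiyaAraki} and from the axioms of Heunen and Kornell~\cite{HeunenKornell}.

We do not solve the corresponding problem for the prime spectrum of a ring, for which see~\cite{Reyes, BMR}. Our construction depends on the involution and on positivity.

\medskip

\textbf{Conventions.}
The category $\Cstar$ consists of unital $C^*$-algebras, including $0$, and unital $*$-homomorphisms. The letters $G, H, K, L$ denote separable complex Hilbert spaces. Bounded operators between them are called \emph{scalar operators}, and a vector $h \in H$ is identified with a scalar operator $\Complex \to H$. The inclusions of the summands into a direct sum are written $\iota_n$, and we suppress the associativity and unit isomorphisms of $\oplus$. The top element of a lattice is $\one$, while $1$ is an identity operator. ``Join-preserving'' refers to arbitrary joins.

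\section{Quantum locales and their clopens}
\label{locale section}

\begin{definition}
\label{quantum locale definition}
A \emph{quantum locale} $X$ consists of a complete lattice $\Op(H) = \Op_X(H)$ with a symmetric relation $\perp$ for every $H$, and a join-preserving map $U \mapsto T \cdot U$ from $\Op(H)$ to $\Op(K)$ for every scalar operator $T \colon H \to K$, depending functorially on $T$. The following axioms are required.
\begin{itemize}
\item[(Q1)] For $U \in \Op(H)$ and $V \in \Op(K)$, the set $\{T : T \cdot U \leq V\}$ is a linear subspace of $B(H,K)$ that is closed under strong limits of sequences.
\item[(Q2)] One has $U \perp \bigvee_i V_i$ if and only if $U \perp V_i$ for all $i$. One has $T \cdot U \perp V$ if and only if $U \perp T^* \cdot V$. If $U \perp U$, then $U = 0$.
\item[(Q3)] If $P \perp P'$ and $P \vee P' = \one$, then $V \mapsto V \vee P'$ is a bijection from the interval $[0,P]$ onto the interval $[P', \one]$.
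\end{itemize}
Elements of $\Op(H)$ are \emph{opens}, and an open $P$ as in (Q3) is \emph{clopen}. A \emph{map} $f \colon X \to Y$ is a family of functions $f^{-1} \colon \Op_Y(H) \to \Op_X(H)$ that preserve joins, $\one$, and $\perp$, and commute with the scalar operators.
\end{definition}

Axiom (Q3) is the orthomodular law, imposed only on clopens.

\begin{definition}
A quantum locale is \emph{compact} if every subset of $\Op(\Complex)$ with join $\one$ has a finite subset with join $\one$. It \emph{has enough clopens} if every element of every $\Op(H)$ is a join of opens $T \cdot P$, with $T \colon K \to H$ scalar and $P \in \Op(K)$ clopen.
\end{definition}

By (Q1) we have $0 \cdot U = 0$ and $(S+T) \cdot U \leq S \cdot U \vee T \cdot U$. It follows that for a scalar projection $e$,
\begin{equation}
\label{support equation}
(1-e) \cdot U = 0 \quad \Longrightarrow \quad e \cdot U = U.
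\end{equation}
In a countable direct sum $\bigoplus H_n$ the series $\sum \iota_n \iota_n^*$ converges strongly to $1$, so
\begin{equation}
\label{cover equation}
\one = \bigvee_n \iota_n \cdot \one.
\end{equation}
By~\eqref{support equation}, an isometry $J \colon H \to \ell^2$ identifies $\Op(H)$ with the interval $[0, J \cdot \one]$. Thus a quantum locale is determined by the single lattice $\Op(\ell^2)$, with its orthogonality relation and its action of $B(\ell^2)$.

There are three basic examples.

\begin{example}
\label{space example}
Let $S$ be a topological space. A family $(U_s)_{s \in S}$ of closed subspaces of $H$ is \emph{lower semicontinuous} if $\dist(\xi, U_t) \to 0$ as $t \to s$ whenever $\xi \in U_s$. Equivalently, $s \mapsto \dist(\xi, U_s)$ is upper semicontinuous for every $\xi \in H$. The first description shows that such families are stable under pointwise closed linear spans. It also shows that they are stable under $(U_s) \mapsto (\overline{T_s U_s})$ for any bounded, strongly continuous family of operators $(T_s)$. Let $\Op(H)$ consist of these families, with joins, $\perp$, and the scalar action defined pointwise. Axioms (Q1) and (Q2) are clear.

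If $P$ and $P'$ are as in (Q3), then $\dist(\xi, P_s)^2 + \dist(\xi, P'_s)^2 = \|\xi\|^2$, so both terms are continuous. Hence the projections $p_s$ onto $P_s$ are weakly, and therefore strongly, continuous. The inverse required in (Q3) is $(W_s) \mapsto (\overline{p_s W_s})$. We obtain a quantum locale $Q(S)$, in which $\Op(\Complex)$ is the topology of $S$. A continuous map $g$ induces the map $(g^{-1}U)_s = U_{g(s)}$, so $Q$ is a functor.
\end{example}

\begin{example}
\label{von Neumann example}
Let $M$ be a von Neumann algebra. Let $\Op(H)$ be the projection lattice of $B(H) \vn M$ with its usual orthogonality, and let $T \cdot U$ be the range projection of $(T \otimes 1)U$. This is a quantum locale $\Disc(M)$ in which every open is clopen. If $S$ is a discrete space, then $Q(S) = \Disc(\ell^\infty(S))$.
\end{example}

\begin{example}
\label{spectrum example}
Let $A$ be a unital $C^*$-algebra. Let $\Op(H)$ be the lattice of closed submodules of the right Hilbert $A$-module $H \otimes A$. Orthogonality refers to the $A$-valued inner product, and $T \cdot N$ is the closure of $(T \otimes 1)N$. A strongly convergent sequence $T_n \to T$ is bounded, so $(T_n \otimes 1)m \to (T \otimes 1)m$ for all $m \in H \otimes A$. This gives (Q1), and (Q2) is clear. A sum of two orthogonal closed submodules is closed. Hence the clopens are the ranges of the adjointable projections, and (Q3) follows. We call this quantum locale $\qMax(A)$. Its lattice $\Op(\Complex)$ consists of the closed right ideals of $A$.
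\end{example}

We can prove the first part of Theorem~\ref{main theorem} at once.

\begin{proposition}
\label{Hausdorff proposition}
The functor $Q$ is faithful on $T_0$ spaces. If $S'$ is Hausdorff, then every map $f \colon Q(S) \to Q(S')$ is induced by a continuous map $S \to S'$.
\end{proposition}

\begin{proof}
A continuous map into a $T_0$ space is determined by the preimages of open sets, which proves the first claim. For the second, fix $s \in S$ and put $\psi(U) = (f^{-1}U)_s$. Since $\psi$ preserves joins and $\one$, there is a nonempty closed set $Z \subseteq S'$ such that an open subset $U \subseteq S'$ has $\psi(U) \neq 0$ exactly when it meets $Z$. Disjoint open sets have orthogonal images in $\Complex$, so they cannot both meet $Z$. Hence $Z$ is a single point $g(s)$.

For $U \in \Op_{Q(S')}(H)$ and $h \in H$ we now have
\[
h \perp \psi(U) \iff \psi(h^* \cdot U) = 0 \iff h \perp U_{g(s)}.
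\]
Thus $(f^{-1}U)_s = U_{g(s)}$. The case $H = \Complex$ shows that $g$ is continuous.
\end{proof}

\bigskip

We return to an arbitrary quantum locale. Let $P$ and $P'$ be as in (Q3), and let $P^\perp$ be the largest open orthogonal to $P$. Then $P^\perp = V \vee P'$ for some $V \leq P$. This $V$ is orthogonal to itself, so $P' = P^\perp$. By (Q3), for every open $U$ there is a unique open $\varphi_P(U)$ such that
\begin{equation}
\label{Sasaki equation}
\varphi_P(U) \leq P \quad \text{and} \quad \varphi_P(U) \vee P^\perp = U \vee P^\perp.
\end{equation}
The map $\varphi_P$ is the \emph{Sasaki projection} onto $P$. It fixes the opens below $P$ and kills exactly those below $P^\perp$.

\begin{lemma}
\label{Sasaki lemma}
Let $P \in \Op_X(H)$ be clopen.
\begin{enumerate}
\item The map $\varphi_P$ preserves joins, and $\varphi_P(U) \perp V$ if and only if $U \perp \varphi_P(V)$.
\item Let $R \in \Op_Y(K)$ be clopen, and let $\psi \colon \Op_X(H) \to \Op_Y(K)$ preserve joins. If $\psi(P) \leq R$ and $\psi(P^\perp) \leq R^\perp$, then $\psi \varphi_P = \varphi_R \psi$.
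\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bijection in (Q3) preserves binary joins, so it is an order isomorphism. The map $\varphi_P$ is the join-preserving map $U \mapsto U \vee P^\perp$ into $[P^\perp, \one]$ followed by the inverse of this isomorphism. Since $\varphi_P(U) \perp P^\perp$, equation~\eqref{Sasaki equation} for $V$ shows that $\varphi_P(U) \perp V$ is equivalent to $\varphi_P(U) \perp \varphi_P(V)$. This condition is symmetric in $U$ and $V$.

(2) Applying $\psi$ to~\eqref{Sasaki equation} gives $\psi\varphi_P(U) \leq R$ and $\psi\varphi_P(U) \vee R^\perp = \psi(U) \vee R^\perp$.
\end{proof}

For finitely or countably many opens $U_n \in \Op(H_n)$, we write $\bigoplus U_n = \bigvee \iota_n \cdot U_n$.

\begin{lemma}
\label{sum lemma}
If each $P_n$ is clopen, then $\bigoplus P_n$ is clopen with complement $\bigoplus P_n^\perp$. For clopens $P$ and $P'$, the composite of $\varphi_{P \oplus \one \oplus \one}$ and $\varphi_{\one \oplus P' \oplus \one}$ in either order is $\varphi_{P \oplus P' \oplus \one}$.
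\end{lemma}

\begin{proof}
The two sums are orthogonal by (Q2), and their join is $\one$ by~\eqref{cover equation}. For the second claim, let $R = P \oplus P' \oplus \one$ and let $\psi$ be either composite. Then $\psi$ fixes $R$ and kills $R^\perp = P^\perp \oplus P'^\perp \oplus 0$, so $\psi(U) \leq \psi(\one) = R$. Neither factor of $\psi$ changes the join of an open with $R^\perp$. Hence $\psi = \varphi_R$.
\end{proof}

\section{The $C^*$-algebra of a quantum locale}
\label{algebra section}

Throughout this section $X$ is an arbitrary quantum locale. A \emph{letter} from $H$ to $K$ is a scalar operator $H \to K$ or, when $H = K$, a symbol $[P]$ with $P \in \Op(H)$ clopen. A \emph{word} is a finite composable string of letters. Words act on opens, with $[P]$ acting as $\varphi_P$.

This action cannot distinguish $1$ from $-1$, so we test words against an extra summand. Let $w \oplus 1_L$ be the word obtained from $w$ by replacing each $T$ by $T \oplus 1_L$ and each $[P]$ by $[P \oplus \one]$. The word $1_L \oplus w$ is defined similarly.

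\begin{definition}
Two words $w, w'$ from $H$ to $K$ are \emph{equivalent} if $w \oplus 1_L$ and $w' \oplus 1_L$ act identically on $\Op(H \oplus L)$ for every $L$. The equivalence classes are the \emph{operators on $X$}. They form a category $\A = \A_X$ under concatenation, and we set $C(X) = \A_X(\Complex, \Complex)$. The \emph{range} of an operator $a$ is $\ran a = a \cdot \one$. For a set $N$ of operators with a common codomain, $\ran N = \bigvee_{a \in N} \ran a$.
\end{definition}

Scalar operators compose in $\A$ as usual, and $[\one] = 1$. Lemma~\ref{Sasaki lemma}(2), applied to $T \oplus 1_L$, gives the following rule for a scalar operator $T$ and clopens $P, R$:
\begin{equation}
\label{rule}
T \cdot P \leq R \ \text{ and } \ T \cdot P^\perp \leq R^\perp \quad \Longrightarrow \quad T[P] = [R]T.
\end{equation}

\begin{lemma}
\label{linear lemma}
The category $\A$ has a $\Complex$-linear structure extending that of the scalar operators.
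\end{lemma}

\begin{proof}
The operation $w \mapsto w \oplus 1_L$ respects equivalence by definition. By~\eqref{rule}, applied letter by letter, $1_L \oplus w$ is equivalent to the conjugate of $w \oplus 1_L$ by the flip $\sigma$ of the two summands. So this operation respects equivalence as well.

We claim that $(a \oplus 1)(1 \oplus b) = (1 \oplus b)(a \oplus 1)$. It is enough to treat letters. The claim is clear for two scalar operators, it follows from~\eqref{rule} for a scalar operator and a clopen, and for two clopens both sides equal $[P \oplus P']$ by Lemma~\ref{sum lemma}. Calling the common value $a \oplus b$, we obtain an associative bifunctor on $\A$ with $[P] \oplus [P'] = [P \oplus P']$.

Let $\Delta = \iota_1 + \iota_2$ be the diagonal. For $i = 1,2$ and $\lambda \in \Complex$ we have
\begin{gather*}
(a_1 \oplus a_2)\iota_i = \iota_i a_i, \qquad \iota_i^*(a_1 \oplus a_2) = a_i \iota_i^*, \qquad \sigma(a_1 \oplus a_2) = (a_2 \oplus a_1)\sigma, \\
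(a \oplus a)\Delta = \Delta a, \qquad \Delta^*(a \oplus a) = a\Delta^*, \qquad a(\lambda 1) = (\lambda 1)a, \qquad a0 = 0, \qquad 0a = 0.
\end{gather*}
Indeed, each identity is stable under composition. So we may assume that $a$ is a letter, and that one of $a_1, a_2$ is a letter and the other is an identity. Each identity is then either a statement about scalar operators or an instance of~\eqref{rule}.

Define $a + b = \Delta^*(a \oplus b)\Delta$ and $\lambda a = (\lambda 1)a$. These are the usual operations on scalar operators. Addition is associative because $\oplus$ is, and commutative by the identity for $\sigma$. It has a neutral element, since $a + 0 = \Delta^*(a \oplus 1)\iota_1 = a$. The second line of identities shows that composition is bilinear. The remaining vector space axioms follow by composing $a$ with identities among the scalar operators $\lambda 1$.
\end{proof}

In particular, operators between finite direct sums may be written as matrices. For words $w, w'$ with the same domain and codomain, let $d(w,w')$ be the word $\Delta^*(w \oplus 1)(1 \oplus w')(\iota_1 - \iota_2)$, which represents their difference. Let $w^*$ be the word obtained by reversing $w$ and replacing each scalar letter $T$ by $T^*$.

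\begin{lemma}
\label{range lemma}
Let $a, b \in \A(H,K)$.
\begin{enumerate}
\item One has $(a+b) \cdot U \leq a \cdot U \vee b \cdot U$.
\item One has $a = 0$ if and only if $\ran a = 0$. Hence words $w$ and $w'$ are equivalent if and only if $d(w,w') \cdot \one = 0$.
\item Reversal of words induces a conjugate-linear involution on $\A$, and $a \cdot U \perp V$ if and only if $U \perp a^* \cdot V$. Moreover $\ran a \perp \ran b$ if and only if $a^*b = 0$.
\item The assignment $P \mapsto [P]$ is a bijection from the clopens of $\Op(H)$ to the projections of $\A(H,H)$, with inverse $p \mapsto \ran p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply (Q1) to $\Delta^* = \iota_1^* + \iota_2^*$ and the open $(a \oplus b)\Delta \cdot U$.

(2) Suppose that $\ran a = 0$. Let $U \in \Op(H \oplus L)$ and $W = (a \oplus 1) \cdot U$. Then $\iota_1^* \cdot W = a\iota_1^* \cdot U = 0$. By~\eqref{support equation},
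\[
W = \iota_2\iota_2^*(a \oplus 1) \cdot U = \iota_2\iota_2^* \cdot U = (0 \oplus 1) \cdot U.
\]
Thus $a = 0$. The converse is clear.

(3) By (Q2) and Lemma~\ref{Sasaki lemma}(1), every word satisfies $w \cdot U \perp V \iff U \perp w^* \cdot V$. If $w \cdot \one = 0$, then $\one \perp w^* \cdot \one$, so $w^* \cdot \one = 0$. The word $d(w,w')^*$ represents $w^* - w'^*$, so (2) shows that reversal respects equivalence. It is conjugate-linear by the definition of the linear structure. Finally, $\ran a \perp \ran b$ is equivalent to $\one \perp \ran a^*b$, and hence to $a^*b = 0$.

(4) The operator $[P]$ is a self-adjoint idempotent with range $P$. If $p$ is a projection, then $\ran p$ and $\ran(1-p)$ are orthogonal by (3) and have join $\one$ by (1). If projections $p$ and $q$ have the same range, then $\ran (1-q)p = \ran (1-q)q = 0$. So $p = qp$, and likewise $q = pq$, whence $p = q$.
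\end{proof}

\bigskip

We turn to the norm. A \emph{symmetry} is an operator $s$ with $s = s^*$ and $s^2 = 1$, that is, an operator of the form $2[P] - 1$. A \emph{contraction} is an operator $SsT$, where $s$ is a symmetry and $S, T$ are scalar operators of norm at most $1$.

Notice that by~\eqref{cover equation} and Lemma~\ref{range lemma}(2), an operator $b$ on a countable direct sum is determined by the operators $b\iota_n$.

\begin{lemma}
\label{contraction lemma}
\leavevmode
\begin{enumerate}
\item Every operator $v$ with $v^*v = 1$ is a contraction.
\item Adjoints and composites of contractions are contractions.
\item Given countably many contractions $a_n \colon H_n \to K_n$, there is a contraction $b = \bigoplus a_n$ with $b\iota_n = \iota_n a_n$ and $\iota_n^* b = a_n \iota_n^*$ for all $n$.
\item The contractions form a convex, balanced, absorbing subset of $\A(H,K)$.
\end{enumerate}
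\end{lemma}

\begin{proof}
(1) The operator $v$ is a corner of the symmetry $\left(\begin{smallmatrix} 0 & v^* \\ v & 1 - vv^* \end{smallmatrix}\right)$.

(2) The claim about adjoints is clear. For composites it suffices to treat $sTs'$, with $s, s'$ symmetries and $T$ scalar of norm at most $1$. Write $T = \iota_1^* V$, where $V$ is the scalar isometry with entries $T$ and $(1 - T^*T)^{1/2}$. Then $sTs' = \iota_1^*(s \oplus 1)Vs'$, and (1) applies to $(s \oplus 1)Vs'$.

(3) Write $a_n = S_n(2[P_n] - 1)T_n$. The open $P = \bigoplus P_n$ is clopen by Lemma~\ref{sum lemma}, and $[P]\iota_n = \iota_n[P_n]$ by~\eqref{rule}. So $b = (\bigoplus S_n)(2[P] - 1)(\bigoplus T_n)$ satisfies the first identity. The two sides of the second identity agree after composition with every $\iota_m$.

(4) The set is clearly balanced. For $0 \leq t \leq 1$ we have $ta + (1-t)a' = R^*(a \oplus a')R$ with $R = \sqrt{t}\,\iota_1 + \sqrt{1-t}\,\iota_2$, so the set is convex. It follows that $[P]$ is a contraction. Thus every letter is a multiple of a contraction, and by (2) so is every word.
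\end{proof}

Let $\|a\|$ be the infimum of the numbers $t > 0$ for which $a/t$ is a contraction. This is a submultiplicative seminorm with $\|a^*\| = \|a\|$. On scalar operators it is at most the usual norm.

\begin{theorem}
\label{algebra theorem}
For every quantum locale $X$, each $\A_X(H,K)$ is a Banach space, and $\|a^*a\| = \|a\|^2$ for every operator $a$. In particular, $C(X)$ and all the algebras $\A_X(H,H)$ are unital $C^*$-algebras.
\end{theorem}

\begin{proof}
Let $a_1, a_2, \ldots$ be contractions from $H$ to $K$, and let $b = \bigoplus_{n \geq 1} a_n$. On both $H$ and $K$, consider the scalar operators $R_N = \sum_{n > N} 2^{-n/2}\iota_n$, of norm at most $2^{-N/2}$. Put $t_N = R_N^* b R_N$. Since $R_{N-1} = 2^{-N/2}\iota_N + R_N$ and $\iota_N^* R_N = 0$, we have
\begin{equation}
\label{tail equation}
t_{N-1} = 2^{-N}a_N + t_N, \qquad \|t_N\| \leq 2^{-N}.
\end{equation}
Thus $\sum 2^{-n}a_n$ converges to $t_0$. As the contractions $a_n$ were arbitrary, the seminorm is complete.

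Suppose that $\|a\| = 0$. Then we may take $a_n = 2^n a$ above. Let $V$ be the shift, given by $V\iota_n = \iota_{n+1}$. We have $bV = 2Vb$, because both sides agree on every $\iota_n$. Since $R_1 = 2^{-1/2}VR_0$, it follows that
\[
t_1 = \tfrac12 R_0^* V^* b V R_0 = t_0.
\]
But $t_0 = a + t_1$ by~\eqref{tail equation}. Hence $a = 0$, and the seminorm is a norm.

Finally, suppose that $\|a^*a\| < 1$. The binomial series converges in the Banach algebra $\A(H,H)$ to a self-adjoint $c$ with $c^2 = 1 - a^*a$. The column $v$ with entries $a$ and $c$ satisfies $v^*v = 1$, so $a = \iota_1^* v$ is a contraction. By homogeneity $\|a\|^2 \leq \|a^*a\|$ for all $a$, and the reverse inequality is clear.
\end{proof}

The space $\A(\Complex, H)$ is a corner of the $C^*$-algebra of operators on $\Complex \oplus H$. It is therefore a right Hilbert $C(X)$-module with inner product $x^*y$.

\begin{lemma}
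\label{closed lemma}
\leavevmode
\begin{enumerate}
\item For every $V \in \Op(K)$, the set $\{x \in \A(\Complex,K) : \ran x \leq V\}$ is a closed submodule.
\item The opens $T \cdot P$, with $T$ scalar and $P$ clopen, are exactly the ranges of operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set is a submodule by Lemma~\ref{range lemma}(1). Suppose that $\ran x_n \leq V$ and $\|x_n - x\| < 4^{-n}$. Let $y$ be the composite of $\bigoplus 4^n(x_n - x)$ with the scalar operator $\sum 2^{-n}\iota_n$, so that $\iota_n^* y = 2^n(x_n - x)$. Let $W$ be the range of the column with entries $x$ and $y$. The scalar rows $T_n = (1 \ \ 2^{-n}\iota_n^*)$ satisfy $T_n \cdot W = \ran x_n \leq V$ and converge to $(1 \ \ 0)$. By (Q1), $\ran x \leq V$.

(2) We have $T \cdot P = \ran T[P]$. Conversely, given $a$, put $v = \binom{1}{a}(1 + a^*a)^{-1/2}$. Then $v^*v = 1$, so $P = \ran v = \ran vv^*$ is clopen. Moreover $\iota_2^* \cdot P = \ran a$.
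\end{proof}

\begin{proposition}
\label{functor proposition}
A map $f \colon X \to Y$ induces a contractive linear $*$-functor $f^\sharp \colon \A_Y \to \A_X$ that fixes scalar operators and satisfies $\ran f^\sharp(a) = f^{-1}(\ran a)$. In particular, $C$ is a contravariant functor from $\qLoc$ to $\Cstar$.
\end{proposition}

\begin{proof}
The map $f^{-1}$ preserves clopens, their complements, and direct sums. Define $f^\sharp$ on words by replacing each $[P]$ by $[f^{-1}P]$. Lemma~\ref{Sasaki lemma}(2) gives $f^\sharp(w) \cdot f^{-1}U = f^{-1}(w \cdot U)$, and taking $U = \one$ gives the formula for ranges. Since $f^\sharp$ commutes with the formation of $d(w,w')$, it respects equivalence by Lemma~\ref{range lemma}(2). It preserves sums, adjoints, and contractions by their definitions.
\end{proof}

\begin{example}
\label{evaluation example}
In Examples~\ref{space example}--\ref{spectrum example}, every clopen $P$ is the range of an actual projection $p$. This is respectively a strongly continuous family of projections, an element of $B(H) \vn M$, or an adjointable operator on $H \otimes A$. The Sasaki projection takes an open to the closure of its image under $p$. So every word has a value, which is an operator of the same kind, and the word acts by taking closures of images under its value.

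The value of $d(w,w')$ is the difference of the values of $w$ and $w'$. By Lemma~\ref{range lemma}(2), two words are therefore equivalent exactly when their values agree. Thus evaluation is an injective linear $*$-functor, and it is isometric by Theorem~\ref{algebra theorem}. Every unitary $u$ of $C_b(S)$, $M$, or $A$ is a value, being twice a corner of the projection
\begin{equation}
\label{graph equation}
p_u = \frac12 \begin{pmatrix} 1 & u^* \\ u & 1 \end{pmatrix}.
\end{equation}
Since unitaries span a unital $C^*$-algebra, we conclude that
\[
C(Q(S)) = C_b(S), \qquad C(\Disc(M)) = M, \qquad C(\qMax(A)) = A.
\]
The first identification is natural in $S$, because words are evaluated pointwise. In the third example $\A(\Complex,H) = H \otimes A$, since the left side is a closed submodule of the right side that contains $H$.
\end{example}

\section{Proof and consequences of the duality theorem}
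\label{proof section}

We begin with the universal property of $\qMax(A)$.

\begin{proposition}
\label{adjunction}
Let $X$ be a quantum locale and $A$ a unital $C^*$-algebra. Then $f \mapsto C(f)$ is a bijection from the maps $X \to \qMax(A)$ to the unital $*$-homomorphisms $A \to C(X)$.
\end{proposition}

\begin{proof}
Given $\rho \colon A \to C(X)$, define $\rho_H(h \otimes a) = h\rho(a) \in \A_X(\Complex,H)$. On finite sums we have $\rho_H(m)^*\rho_H(m') = \rho(\langle m, m' \rangle)$. So $\rho_H$ extends to a contractive map on $H \otimes A$ that is compatible with inner products, the module actions, and scalar operators. For a closed submodule $N$, put
\begin{equation}
\label{unit equation}
f_\rho^{-1}(N) = \ran \rho_H(N).
\end{equation}
By Lemma~\ref{closed lemma}(1), this join may be taken over any set that generates $N$ as a closed submodule. Hence $f_\rho^{-1}$ preserves joins and commutes with scalar operators. It preserves $\one$ by~\eqref{cover equation} and $\perp$ by Lemma~\ref{range lemma}(3). Thus $f_\rho$ is a map $X \to \qMax(A)$.

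Let $p \in \M_2(A)$ be a projection, and let $\rho(p)$ be its entrywise image. Since the columns of $p$ generate its range, $f_\rho^{-1}(\ran p) = \ran \rho(p)$. By Proposition~\ref{functor proposition} and Lemma~\ref{range lemma}(4), $f_\rho^\sharp(p) = \rho(p)$. Taking $p = p_u$ as in~\eqref{graph equation}, we see that $C(f_\rho)$ and $\rho$ agree on unitaries. So $C(f_\rho) = \rho$.

Conversely, let $f \colon X \to \qMax(A)$ be a map and let $\rho = C(f)$. The continuous linear maps $f^\sharp$ and $\rho_H$ agree on elementary tensors, and hence on $H \otimes A$. Every closed submodule $N$ is the join of the ranges of its elements, so $f^{-1}(N) = \ran f^\sharp(N) = f_\rho^{-1}(N)$.
\end{proof}

It remains to decide when the map $X \to \qMax(C(X))$ corresponding to the identity is an isomorphism. Classically, the role of compactness is to provide a common zero for the functions in a proper ideal. We use the same idea.

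\begin{definition}
A unital $C^*$-subalgebra $A \subseteq C(X)$ \emph{has enough zeros} if $\ran I \neq \one$ for every proper closed right ideal $I$ of $A$.
\end{definition}

\begin{lemma}
\label{compact lemma}
If $X$ is compact, then $C(X)$ has enough zeros.
\end{lemma}

\begin{proof}
Let $I$ be a closed right ideal with $\ran I = \one$. Choose $a_1, \dots, a_k \in I$ whose ranges have join $\one$, and put $b = \sum a_i a_i^* \in I$. Each $a_i$ lies in the closed right ideal generated by the elements $(b - \varepsilon)_+$ with $\varepsilon > 0$. By Lemma~\ref{closed lemma}(1), the ranges of these elements have join $\one$. They increase as $\varepsilon$ decreases, so $\ran (b - \varepsilon)_+ = \one$ for some $\varepsilon$. Then
\[
\ran (\varepsilon - b)_+ = \ran (\varepsilon - b)_+(b - \varepsilon)_+ = 0.
\]
Hence $b \geq \varepsilon$, and $I$ contains an invertible element.
\end{proof}

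The next result is a Nullstellensatz for submodules. Its proof uses two standard facts. Every closed left ideal of a $C^*$-algebra is an intersection of left kernels of pure states~\cite[2.9.5]{Dixmier}. An irreducible representation is algebraically irreducible, by Kadison's transitivity theorem~\cite[2.8.4]{Dixmier}.

\begin{proposition}
\label{Nullstellensatz}
Suppose that $A \subseteq C(X)$ has enough zeros. Let $E \subseteq \A_X(\Complex,H)$ be a closed $A$-submodule with $E^*E \subseteq A$, and let $N \subseteq E$ be a closed submodule. If $x \in E$ and $\ran x \leq \ran N$, then $x \in N$.
\end{proposition}

\begin{proof}
Suppose that $x \notin N$. Let $D$ be the $C^*$-algebra of compact operators on the Hilbert module $A \oplus E$, and let $e \in D$ be the projection onto $A$. We identify $A = eDe$ and $E = (1-e)De$. The closed right ideal $J$ of $D$ generated by $N$ satisfies $Je = N$, so $x \notin J$. Hence there are an irreducible representation $\pi$ of $D$ and a vector $\zeta$ such that $\pi(N^*)\zeta = 0$ and $\eta = \pi(x^*)\zeta \neq 0$. Notice that $\pi(e)\eta = \eta$.

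Choose $c \in D$ with $\pi(c)\eta = \zeta$, and put $z = (1-e)ce \in E$. Then $\pi(y^*z)\eta = \pi(y^*)\zeta$ for all $y \in E$. So the proper closed right ideal
\[
I = \{a \in A : \pi(a^*)\eta = 0\}
\]
contains both $z^*N$ and $1 - z^*x$. Now $\ran z^*x \leq z^* \cdot \ran N \leq \ran I$, and therefore
\[
\one \leq \ran(1 - z^*x) \vee \ran z^*x \leq \ran I.
\]
This contradicts the hypothesis on $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Part (1) is Proposition~\ref{Hausdorff proposition}.

For part (3), take $X = \qMax(B)$ in Proposition~\ref{adjunction}. The maps $\qMax(B) \to \qMax(A)$ then correspond bijectively, and compatibly with composition, to the morphisms $A \to B$. This makes $\qMax$ a fully faithful contravariant functor. Explicitly, $\rho \colon A \to B$ sends $N \subseteq H \otimes A$ to the closed submodule generated by $(1 \otimes \rho)(N)$. Each $\qMax(A)$ is compact, because a dense right ideal of $A$ contains $1$. It has enough clopens by Lemma~\ref{closed lemma}(2), because a closed submodule is the join of the ranges of its elements.

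Now let $X$ be compact with enough clopens, and put $A = C(X)$. By Lemma~\ref{compact lemma}, Proposition~\ref{Nullstellensatz} applies to $E = \A_X(\Complex,H)$. The module $H \otimes A$ embeds isometrically in $E$ by $h \otimes a \mapsto ha$, and its range is $\one$ by~\eqref{cover equation}. Hence $E = H \otimes A$. By~\eqref{unit equation}, the canonical map $X \to \qMax(A)$ is given by
\[
N \longmapsto \ran N \qquad (N \subseteq E \text{ a closed submodule}).
\]
Proposition~\ref{Nullstellensatz} shows that this assignment reflects the order, and Lemma~\ref{range lemma}(3) shows that it reflects orthogonality. Its image is closed under joins and contains every $T \cdot P = \bigvee_h \ran T[P]h$. Since $X$ has enough clopens, it is surjective. Thus $X \cong \qMax(A)$.

For part (2), let $S$ be a compact Hausdorff space, so that $Q(S)$ is compact. Michael's selection theorem~\cite[Thm.~3.2$''$]{Michael} says that a lower semicontinuous family of nonempty closed convex subsets of a Banach space, indexed by a paracompact space, has a continuous section. Shrinking one of the sets to a point preserves lower semicontinuity. So if $U \in \Op(H)$, then every vector of every $U_s$ lies on a continuous section of $U$. These sections belong to $H \otimes C(S)$, and are therefore operators on $Q(S)$. The join of their ranges is $U$, so $Q(S)$ has enough clopens by Lemma~\ref{closed lemma}(2). By part (3) and Example~\ref{evaluation example}, the canonical map $Q(S) \to \qMax(C(S))$ is an isomorphism. It is natural in $S$, and (2) follows from classical Gelfand duality.
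\end{proof}

\bigskip

We now give some consequences. The first is immediate from Proposition~\ref{adjunction} and Theorem~\ref{main theorem}.

\begin{corollary}
\label{Stone-Cech corollary}
Every quantum locale $X$ has a universal map to a compact quantum locale with enough clopens, namely $X \to \qMax(C(X))$. For a topological space $S$, this is the Stone-\v{C}ech map $Q(S) \to Q(\beta S)$.
\end{corollary}

Proposition~\ref{adjunction} also explains how the known obstructions are avoided. The maps from a point to $\qMax(A)$ are the characters of $A$. So $\qMax(\M_n(\Complex))$ has no points for $n \geq 2$, although it determines $\M_n(\Complex)$. The obstructions of~\cite{Reyes, BergHeunen} rest on the emptiness of a limit of classical spectra, and $Q$ does not preserve limits. Indeed, $\qMax$ turns colimits of $C^*$-algebras into limits in $\qLoc$. Thus the product of two two-point spaces in $\qLoc$ is the spectrum of the free product $\Complex^2 * \Complex^2$.

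The category $\qLoc$ contains noncommutative measure spaces as well.

\begin{corollary}
\label{von Neumann corollary}
The assignment $M \mapsto \Disc(M)$ is a fully faithful contravariant functor on the category of von Neumann algebras and normal unital $*$-homomorphisms.
\end{corollary}

\begin{proof}
A normal homomorphism $\rho \colon M \to M'$ gives the map $U \mapsto (\id \otimes \rho)(U)$, which determines $\rho$ on projections and hence everywhere. Conversely, let $f \colon \Disc(M') \to \Disc(M)$ be a map and let $\rho = C(f)$. For every projection $P \in B(H) \vn M$ we have $f^\sharp(P) = f^{-1}(P)$. So $\rho$ preserves joins of projections and is normal. For $h, k \in H$ we have $h^* f^\sharp(P)k = \rho(h^*Pk)$, whence $f^{-1}(P) = (\id \otimes \rho)(P)$.
\end{proof}

Among ordinary locales, the sets are those whose lattice of opens is Boolean and atomic. Accordingly, call $X$ \emph{discrete} if every open is clopen and $\one \in \Op(\Complex)$ is a join of atoms. These objects turn out to be the noncommutative sets of Giles and Kummer. They include the quantum sets of Kornell~\cite{Kornell}.

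\begin{corollary}
\label{discrete corollary}
A quantum locale is discrete if and only if it is isomorphic to $\Disc(M)$ for a product $M$ of type~I factors.
\end{corollary}

\begin{proof}
Such a $\Disc(M)$ is clearly discrete. Suppose that $X$ is discrete, and let $B = \A_X(\ell^2,\ell^2)$. By Lemma~\ref{range lemma}, $\Op(\ell^2)$ is the projection lattice of $B$, with its usual order and orthogonality. The left annihilator of a subset $N \subseteq B$ is $B(1 - [\ran N])$. Hence $B$ is an $AW^*$-algebra, and $[\ran a]$ is the range projection of $a$. By~\eqref{cover equation}, its unit is a join of minimal projections. An $AW^*$-algebra with this property is a product of type~I factors, by Kaplansky's structure theory~\cite{Kaplansky}.

The scalar matrix units now give an isomorphism $B \cong B(\ell^2) \vn M$, where the corner $M = C(X)$ is again a product of type~I factors. A scalar operator $T$ corresponds to $T \otimes 1$, since the two have the same matrix entries. So $X$ and $\Disc(M)$ agree at $\ell^2$, and are therefore isomorphic.
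\end{proof}

We close this section with two comments on the axioms. The lattice $\Op(\Complex)$ with its orthogonality could not suffice for Theorem~\ref{main theorem}. It is the same for a $C^*$-algebra and its opposite, and these need not be isomorphic~\cite{Connes}. Nor could we restrict to finite dimensional $H$. The lattices of all submodules of $H \otimes \bigcup_n \M_{2^n}(\Complex)$ would then satisfy every hypothesis, although this algebra is not complete.

\section{The corresponding result for quantum topologies}
\label{topology section}

In this section we prove Theorem~\ref{main topology theorem}. Fix a von Neumann algebra $M$, and keep the notation of Example~\ref{von Neumann example}.

\begin{definition}
\label{topology definition}
A \emph{quantum topology} $\tau$ on $M$ specifies, for each $H$, a set of \emph{open} projections in $B(H) \vn M$. Their complements are called \emph{closed}. We require the following.
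\begin{itemize}
\item[(T1)] The projection $1$ is open, and arbitrary joins of open projections are open.
\item[(T2)] If $U$ is open and $T$ is a scalar operator, then $T \cdot U$ is open.
\item[(T3)] If $U$ is open and $P \leq U$ is both open and closed, then $U - P$ is open.
\end{itemize}
The topology is \emph{separated} if the following also hold for each $H$.
\begin{itemize}
\item[(S1)] Every open projection is a join of closed projections.
\item[(S2)] Any two orthogonal closed projections lie under orthogonal open projections.
\end{itemize}
\end{definition}

For a compact $T_0$ space, the classical forms of (S1) and (S2) together amount to the Hausdorff axiom.

A quantum topology is a quantum locale: (Q1) and (Q2) are inherited from $\Disc(M)$, and (Q3) follows from (T3). We call $\tau$ \emph{compact} if this quantum locale is compact. As in Example~\ref{evaluation example}, evaluation of words identifies $\A_\tau(H,H)$ with a unital $C^*$-subalgebra of $B(H) \vn M$, and $\ran a$ is the range projection of $a$.

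The next result identifies this subalgebra. It implies that a sum of two continuous self-adjoint elements is continuous, whether or not they commute. We write $\chi_J(a)$ for the spectral projection of $a$ on a Borel set $J$.

\begin{theorem}
\label{continuity theorem}
Let $\tau$ be any quantum topology on $M$. A self-adjoint $a \in B(H) \vn M$ belongs to $\A_\tau(H,H)$ if and only if $\chi_{(t,\infty)}(a)$ and $\chi_{(-\infty,t)}(a)$ are open for all $t \in \R$. In that case $\chi_J(a)$ is open for every open $J \subseteq \R$.
\end{theorem}

\begin{proof}
If $a \in \A_\tau(H,H)$ and $J$ is open, then $\chi_J(a) = \ran g(a)$ for a continuous function $g$ that vanishes exactly off $J$. So $\chi_J(a)$ is open.

For the converse we may assume that $0 \leq a \leq 1$. For $g \in L^2[0,1]$, let $T_g \colon H \to L^2[0,1] \otimes H$ be the scalar operator $\xi \mapsto g \otimes \xi$. If $e$ is a projection on $L^2[0,1]$ and $U$ is open, then $e \otimes U = \bigvee_g T_{eg} \cdot U$ is open. Let $e_t$ be the projection onto $L^2[0,t]$, and consider the open projections
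\[
P = \bigvee_t e_t \otimes \chi_{(t,\infty)}(a), \qquad P' = \bigvee_t (1 - e_t) \otimes \chi_{(-\infty,t)}(a),
\]
where $t$ runs over the rationals in $[0,1]$. In the joint spectral measure of the coordinate function on $[0,1]$ and of $a$, these correspond to the sets $\{(s,\lambda) : s < \lambda\}$ and $\{(s,\lambda) : s > \lambda\}$. The diagonal is null by Fubini's theorem, so $P + P' = 1$. Thus $P$ is clopen. Taking for $g$ the constant function $1$, we find that
\[
a = \int_0^1 \chi_{(s,\infty)}(a)\,ds = T_g^* P T_g \in \A_\tau(H,H). \qedhere
\]
\end{proof}

Urysohn's construction now works without change, because it involves only a chain of projections.

\begin{corollary}
\label{Urysohn corollary}
A separated quantum topology has enough clopens.
\end{corollary}

\begin{proof}
Let $F \leq U$, with $F$ closed and $U$ open. By (S2), there are an open $V$ and a closed $F'$ with $F \leq V \leq F' \leq U$. Iterating, we obtain open $V_r$ and closed $F_r$, for dyadic $r \in (0,1)$, such that
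\[
F \leq V_s \leq F_s \leq V_r \leq F_r \leq U \qquad (r < s).
\]
Let $a \in B(H) \vn M$ be the element with $0 \leq a \leq 1$ and $\chi_{(t,\infty)}(a) = \bigvee_{r > t} V_r$ for $0 \leq t < 1$. These projections are open. For $0 < t \leq 1$, the projection $\chi_{[t,\infty)}(a) = \bigwedge_{r < t} F_r$ is closed. By Theorem~\ref{continuity theorem} we have $a \in \A_\tau(H,H)$, and clearly $F \leq \ran a \leq U$. By (S1), every open is therefore a join of ranges of operators. Now apply Lemma~\ref{closed lemma}(2).
\end{proof}

For the other direction of Theorem~\ref{main topology theorem} we recall some facts about a possibly nonunital $C^*$-algebra $D$. A projection in $D^{**}$ is \emph{open} in Akemann's sense if it is the support of a closed right ideal of $D$. It is then the supremum of an increasing net in $D_+$, and its complement is called \emph{closed}~\cite{Akemann1}. We use Brown's Urysohn lemma~\cite[Lem.~3.31]{Brown}: if $D$ is $\sigma$-unital and $p, q \in D^{**}$ are orthogonal closed projections, then some self-adjoint multiplier $k$ of $D$ satisfies $p \leq k \leq 1-q$.

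\begin{proof}[Proof of Theorem~\ref{main topology theorem}]
For a unital $C^*$-subalgebra $A \subseteq M = C(\Disc(M))$, let $\tau_A$ consist of the projections $\ran N$, where $N$ is a closed submodule of some $H \otimes A$.

We first check that $A$ has enough zeros if and only if its pure states extend to normal states of $M$. For a pure state $\omega$, let $I_\omega = \{a \in A : \omega(aa^*) = 0\}$. Every proper closed right ideal lies in some $I_\omega$. The support of a normal extension of $\omega$ is orthogonal to $\ran I_\omega$, so the existence of an extension gives $\ran I_\omega \neq 1$. Conversely, a normal state supported under $1 - \ran I_\omega$ vanishes on $I_\omega + I_\omega^*$. This space is $\ker \omega$ by~\cite[2.9.1]{Dixmier}, so that state extends $\omega$.

Let $\tau$ be compact and separated, and put $A = C(\tau) \subseteq M$. This algebra has enough zeros by Lemma~\ref{compact lemma}. By Corollary~\ref{Urysohn corollary} and the proof of Theorem~\ref{main theorem}, we have $\tau = \tau_A$. Theorem~\ref{continuity theorem} gives the stated description of the self-adjoint elements of $A$.

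Conversely, suppose that $A \subseteq M$ has enough zeros. The inclusion corresponds to the map $\Disc(M) \to \qMax(A)$ given by $N \mapsto \ran N$. This assignment reflects order by Proposition~\ref{Nullstellensatz} and orthogonality by Lemma~\ref{range lemma}(3). Hence its image $\tau_A$ is a quantum locale isomorphic to $\qMax(A)$. In particular $\tau_A$ is a compact quantum topology, with (T3) coming from (Q3), and $C(\tau_A) = A$. Axiom (S1) holds because, for $m \in H \otimes A$, the projection $\ran m$ is the join of the closed projections $\chi_{[\varepsilon,\infty)}(mm^*)$ with $\varepsilon > 0$.

It remains to prove (S2). Let $D = \mathbb{K}(H) \otimes A$ be the algebra of compact operators on $H \otimes A$. It is $\sigma$-unital, and its closed right ideals correspond to the closed submodules of $H \otimes A$. The inclusion of $D$ extends to a normal unital homomorphism $\theta \colon D^{**} \to B(H) \vn M$, which carries Akemann's open projections onto those of $\tau_A$. So two orthogonal closed projections of $\tau_A$ have the form $\theta(p)$ and $\theta(q)$, with $p, q \in D^{**}$ closed. We claim that $pq = 0$.

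By hypothesis, every irreducible representation of $A$ is contained in a normal representation of $M$. Hence every irreducible representation of $D$ is contained in a normal representation of $B(H) \vn M$, and $p + q \leq 1$ holds in each of them. For $c \in D_+$, the element $c(p + q - 1)c$ is a decreasing limit of self-adjoint elements of $D$. It thus defines an upper semicontinuous affine function on the compact convex set of positive functionals of norm at most $1$. This function is nonpositive at the extreme points, which are $0$ and the pure states. By Bauer's maximum principle it is nonpositive everywhere. Letting $c$ run through an approximate unit gives $p + q \leq 1$, which proves the claim.

Choose $k$ as in Brown's lemma. The supports of the closed right ideals generated by $(k - \frac12)_+ D$ and $(\frac12 - k)_+ D$ are orthogonal open projections that dominate $p$ and $q$. Their images under $\theta$ are as required in (S2).
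\end{proof}

Taking $M = A^{**}$ recovers the theorem of Akemann, Pedersen, and Tomiyama~\cite{APT} that the self-adjoint elements of a unital $C^*$-algebra are the continuous elements of its bidual. Taking the reduced atomic representation instead, we obtain a form of the duality whose separation axiom is the classical one.

\begin{corollary}
For a quantum locale $X$, the following are equivalent:
\begin{enumerate}
\item $X \cong \qMax(A)$ for a unital $C^*$-algebra $A$;
\item $X$ is compact and has enough clopens;
\item $X$ is isomorphic to a compact separated quantum topology on a product of type~I factors.
\end{enumerate}
\end{corollary}

Thus every unital $C^*$-algebra is the algebra of continuous functions for a compact separated topology on a noncommutative set, and every such topology arises from a $C^*$-algebra. A $*$-homomorphism need not induce a map of the underlying noncommutative sets, as~\cite{Discretization} shows. By Theorem~\ref{main theorem}, the $*$-homomorphisms correspond exactly to the maps of the lattices of open sets.

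\end{document}
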